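\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lmm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\n}[1]{\lVert #1 \rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Der}{\mathrm{Der}^{-}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ot}{\mathbin{\widehat{\otimes}_A}}
\newcommand{\otL}{\mathbin{\widehat{\otimes}{}_A^{\bL}}}
\newcommand{\Cech}{\v{C}ech }

\title{An Elementary Proof of Derived Tate's Acyclicity for Algebras of Continuous Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Bambozzi and Mihara which identifies homotopy epimorphisms and covers of commutative $C^*$-algebras, and of their non-Archimedean analogues, with closed immersions and closed covers having a finite subcover. The only analytic input is Tietze's extension theorem. For continuous maps between totally disconnected spaces, the same proof works over every non-zero Banach ring. Effective descent for Banach modules follows by patching.
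\end{abstract}

\tableofcontents

\section{Introduction}

Tate's acyclicity theorem (cf.\ \cite{Tat71} Theorem 8.2) provides the spectrum of an affinoid algebra with its structure sheaf. For general Banach rings, Schneiders' theory of quasi-Abelian categories \cite{Sch99} leads to derived notions of localisation and cover, namely homotopy epimorphisms and derived Tate's acyclicity (cf.\ \cite{BB16}, \cite{BK17}, and \cite{BK20}). F.\ Bambozzi and T.\ Mihara determined their meaning for the algebra $\rC(X,R)$ of continuous functions on a compact Hausdorff space $X$, where $R$ is $\R$, $\C$, a finite field, or a local field. Homotopy epimorphisms between such algebras are exactly the restrictions to closed subsets. A family of them is a derived cover, or equivalently a non-derived cover, exactly when finitely many of the subsets cover $X$. For non-Archimedean $R$, each space must first be replaced by its space of connected components. This is the main theorem of \cite{BM21a} (Theorems 3.16, 4.1, and 4.6, and Lemma 4.9; we refer to the arXiv text, and count its introduction as \S 1).

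The original proof obtains the flatness of $\rC(K,R)$ for a closed subset $K \subset X$ by duality. The Hahn--Banach theorem converts flatness into injectivity of the dual module, and an ultrafilter limit, which needs $R$ to be locally compact, splits a sequence of duals. Strictness of the Tate--\Cech complex comes from the open mapping theorem, and general morphisms are handled by the Gel'fand--Naimark theorem and Berkovich spectra. The sequel \cite{BM21b} follows the same plan for discrete Banach rings with a separate set of lemmata, since the open mapping theorem can fail there.

We prove the full statement in Theorem \ref{main} without any of these tools. The proof rests on the fact that a function on one closed set can be extended, with controlled norm, so as to vanish on a second one, provided that it vanishes on their intersection. Extending the constant $1$ yields flatness through a single inequality. Extending the components of a cocycle lets us remove the cocycle from one member of the cover after another, which gives exactness and strictness together. Neither step uses any further property of $R$. In particular, for continuous maps between totally disconnected spaces, Theorem \ref{epi} and Theorem \ref{cover} hold over every non-zero Banach ring. They thus also include the discrete rings of \cite{BM21b} and the criterion for $G_{\delta}$ sets in \cite{BM21a} Theorem 3.5.

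The individual devices are old. The successive approximation in Lemma \ref{Tietze} is standard, and is also used in \cite{BM21a} Lemma 3.13. Over $\C$, flatness of the quotient by an ideal with a bounded approximate unit is classical (cf.\ \cite{Hel89} Chapter VII). Our inequality is a form of the familiar computation of a quotient norm by cut-off functions, associated with Varela in the theory of Banach bundles (cf.\ \cite{DG83}). Also over $\C$, A.\ Chirvasitu records this flatness in \cite{Chi24} \S 3, and shows that bijectivity of a morphism of Banach modules can be tested on a finite closed cover. Each step in Lemma \ref{acyclicity} is the usual contraction of a simplex to a vertex, and the gluing in \S \ref{Descent} imitates Milnor patching (cf.\ \cite{Mil71} \S 2). Our contribution is to show that these devices suffice for the whole theorem, uniformly in the coefficients.

The paper is arranged as follows. In \S \ref{Preliminaries}, we fix the definitions. In \S \ref{Immersions}, we characterise homotopy epimorphisms. In \S \ref{Covers}, we characterise covers, first for continuous maps and then for arbitrary homomorphisms, which completes the proof of the main theorem. In \S \ref{Descent}, we deduce Theorem B and effective descent for Banach modules. We also show there that two of the seven conditions in the descent theorem of \cite{BM21a} can fail for a closed cover.

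\section{Preliminaries}
\label{Preliminaries}

This section contains only definitions and general formalism, for which we refer to \cite{Sch99} \S\S 1.1--1.3, \cite{BB16} \S 3, \cite{BK17} Appendix A, and \cite{BK20} \S 3.

\subsection{Banach modules}

Rings are commutative and unital. We fix a non-zero Banach ring $R$. Passing to an equivalent norm, we assume $\n{1} = 1$ and $\n{ab} \leq \n{a} \n{b}$. The fields $\R$ and $\C$ carry their usual absolute values. For a compact Hausdorff space $X$, we write $\rC(X)$ for $\rC(X,R)$ with the supremum norm.

Let $A$ be a Banach $R$-algebra. A {\it Banach $A$-module} is an $A$-module with a complete group norm satisfying $\n{am} \leq c \n{a} \n{m}$ for some constant $c$. We write $\Mod(A)$ for the category of these modules and bounded linear maps, and $\ot$ for the completed tensor product. If $R$ is non-Archimedean, one may instead allow only ultrametric norms and define the tensor norm with maxima in place of sums. All of our arguments apply to both conventions.

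The category $\Mod(A)$ is quasi-Abelian. A morphism $f$ is a {\it strict monomorphism} if $\n{m} \leq c \n{f(m)}$ for some $c$. A complex is {\it strictly exact} if in each degree there is a $c$ such that every cocycle $z$ equals $dy$ for some $y$ with $\n{y} \leq c \n{z}$. The tensor product preserves cokernels, and its universal property gives
\begin{equation}
\label{quotient}
M \ot (A/I) \cong M/\overline{IM}
\end{equation}
for a closed ideal $I$. A module $F$ is {\it flat} if $(\cdot) \ot F$ preserves strict monomorphisms. In that case the functor preserves strict short exact sequences, and hence all strictly exact complexes.

\subsection{Derived tensor products}

The bounded above derived category $\Der(A)$ contains $\Mod(A)$ as a full subcategory. A chain map becomes invertible in it if and only if it is a {\it quasi-isomorphism}, i.e.\ its cone is strictly exact. There are enough projective modules and they are flat, so that $\otL$ is computed by a projective resolution of either argument or of both. We use two formal consequences.
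\begin{itemize}
\item[(D1)] If $F$ is flat, then $M \otL F \to M \ot F$ is an isomorphism for every bounded above complex $M$. To see this, tensor the cone of a resolution of $M$ with $F$.
\item[(D2)] A morphism of double complexes with finitely many non-zero columns which is a quasi-isomorphism on each column induces a quasi-isomorphism of total complexes. This follows by induction on the number of columns.
\end{itemize}

\subsection{Homotopy epimorphisms and covers}

A morphism $A \to B$ of Banach $R$-algebras is a {\it homotopy epimorphism} if the multiplication $B \otL B \to B$ is invertible in $\Der(A)$. The {\it Tate--\Cech complex} $T$ of Banach $A$-algebras $B_1,\ldots,B_n$ is
\[
0 \to A \to \prod_{i} B_i \to \prod_{i<j} B_i \ot B_j \to \cdots \to B_1 \ot \cdots \ot B_n \to 0,
\]
with $A$ in degree $0$. (We read the products over tuples of distinct indices in \cite{BM21a} in this usual alternating sense.) Replacing each $B_i$ by a projective resolution $P_i$, and its unit by a lift $A \to P_i$, gives the {\it derived Tate--\Cech complex}. Its total complex is denoted by $T^{\bL}$.

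A family of morphisms $A \to B_s$ is a {\it non-derived cover} if it consists of epimorphisms of Banach $R$-algebras and $T$ is strictly exact for some finite subfamily. It is a {\it derived cover} if it consists of homotopy epimorphisms and $T^{\bL}$ is strictly exact for some finite subfamily.

\section{Homotopy epimorphisms versus closed immersions}
\label{Immersions}

We call a compact Hausdorff space {\it admissible} if $R$ is $\R$ or $\C$, or if the space is totally disconnected. In the latter case its clopen subsets form a basis. Closed subsets of admissible spaces are admissible.

Let $X$ be admissible, and put $A = \rC(X)$. For a closed subset $K \subset X$, let $I_K \subset A$ be the ideal of functions vanishing on $K$, and put $M_K = M \ot \rC(K)$ for $M \in \Mod(A)$.

\begin{thm}
\label{epi}
Let $\Phi \colon Y \to X$ be a continuous map of admissible spaces, and $\phi \colon \rC(X) \to \rC(Y)$ the induced morphism. The following are equivalent:
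\begin{itemize}
\item[(i)] The map $\Phi$ is injective, i.e.\ a closed immersion.
\item[(ii)] The map $\rC(X)/\ker(\phi) \to \rC(Y)$ is an isometric isomorphism.
\item[(iii)] The morphism $\phi$ is an epimorphism of Banach $R$-algebras.
\item[(iv)] The morphism $\phi$ is a homotopy epimorphism.
\end{itemize}
\end{thm}

The proof takes two lemmata. The first is Tietze's theorem in the form which we use throughout.

\begin{lmm}
\label{Tietze}
Let $K, F \subset X$ be closed, and let $\lambda > 1$. Every $f \in \rC(K)$ vanishing on $K \cap F$ extends to a $g \in I_F$ with $\n{g} \leq \lambda \n{f}$.
\end{lmm}

\begin{proof}
Extension by zero makes $f$ a continuous function on $K \cup F$ of the same norm, so we may assume $F = \emptyset$. For $R = \R$ or $\C$, take a Tietze extension and retract its values radially to the disc of radius $\n{f}$.

Let $X$ be totally disconnected and $f \neq 0$, and put $\delta = 1 - \lambda^{-1}$. Cover $K$ by clopen neighbourhoods $U_1,\ldots,U_r \subset X$ of points $x_1,\ldots,x_r \in K$ such that $\n{f(x) - f(x_j)} \leq \delta \n{f}$ for $x \in K \cap U_j$. Let $g_0$ be $f(x_j)$ on $U_j \setminus \bigcup_{k<j} U_k$, and $0$ outside $\bigcup_j U_j$. Then $\n{g_0} \leq \n{f}$ and $\n{f - g_0|_K} \leq \delta \n{f}$. Repeating this with the successive remainders gives functions $g_k$ with $\n{g_k} \leq \delta^k \n{f}$, whose sum is the required extension.
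\end{proof}

In particular, $\rC(K) = A/I_K$ isometrically, and $M_K = M/\overline{I_K M}$ by (\ref{quotient}). Taking a point for $K$, we also see that $A$ separates points from closed sets.

\begin{lmm}
\label{flat}
For every closed $K \subset X$, the $A$-module $\rC(K)$ is flat.
\end{lmm}

\begin{proof}
Let $N$ be a closed submodule of $M \in \Mod(A)$, and let $c$ be a bound for the action of $A$ on $M$. To prove that $N_K \to M_K$ is a strict monomorphism, we show
\[
\dist(v, I_K N) \leq 2c \, \dist(v, I_K M) \qquad (v \in N).
\]
Let $w = \sum_j f_j m_j$ be a finite sum with $f_j \in I_K$ and $m_j \in M$, and let $\epsilon > 0$. The closed set where some $\n{f_j(x)}$ is at least $\epsilon$ does not meet $K$. By Lemma \ref{Tietze}, some $u \in A$ with $\n{u} \leq 2$ vanishes on this set and equals $1$ on $K$. Then $\n{u f_j} \leq 2 \epsilon$ and $v - uv \in I_K N$, whence
\[
\dist(v, I_K N) \leq \n{uv} \leq \n{u(v-w)} + \n{uw} \leq 2c \n{v-w} + 2c \epsilon \sum_j \n{m_j}.
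\]
Let $\epsilon \to 0$, and then take the infimum over $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{epi}]
Put $B = \rC(Y)$. Assume (i), and regard $Y$ as a closed subset of $X$. Lemma \ref{Tietze} gives (ii), which in turn implies (iii). Lemma \ref{flat} and (D1) give $B \otL B \cong B/\overline{I_Y B} = B$, which is (iv).

Assume (iv), and take a projective resolution $P \to B$. Then $P \ot B \to B$ is a quasi-isomorphism, so it identifies $B$ with the cokernel of $P^{-1} \ot B \to P^0 \ot B$. This cokernel is $B \ot B$. Hence $b \otimes 1 = 1 \otimes b$ for all $b \in B$, which implies (iii).

Assume (iii). If $\Phi(y) = \Phi(y')$, then the evaluations $B \to R$ at $y$ and $y'$ agree after composition with $\phi$, and so are equal. As $B$ separates points, $y = y'$. This is (i).
\end{proof}

\begin{rmk}
In \cite{BM21a} Lemma 3.26, the functor $(\cdot)_K$ is asserted to preserve the kernels of all morphisms. We do not need this, and it can fail: multiplication by the coordinate is injective on $\rC([0,1],\R)$, but induces the zero map of $\R$ for $K = \{0\}$.
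\end{rmk}

\section{Covers of algebras versus covers of spaces}
\label{Covers}

\subsection{Acyclicity for admissible spaces}

We keep the notation of \S \ref{Immersions}.

\begin{thm}
\label{cover}
For a family of continuous maps $\Phi_s \colon Y_s \to X$ of admissible spaces, the following are equivalent:
\begin{itemize}
\item[(i)] Every $\Phi_s$ is injective, and finitely many of their images cover $X$.
\item[(ii)] The morphisms $\rC(X) \to \rC(Y_s)$ form a non-derived cover.
\item[(iii)] The morphisms $\rC(X) \to \rC(Y_s)$ form a derived cover.
\end{itemize}
\end{thm}

We first compute the complexes $T$ and $T^{\bL}$ of $\rC(K_1),\ldots,\rC(K_n)$, where $K_1,\ldots,K_n$ are closed in $X$. For a tuple $\sigma$ of indices, put $K_{\sigma} = \bigcap_{i \in \sigma} K_i$, with $K_{\emptyset} = X$.

\begin{lmm}
\label{intersection}
For closed $K, L \subset X$, restriction induces $\rC(L) \ot \rC(K) \cong \rC(K \cap L)$. Moreover, $T^{\bL} \to T$ is a quasi-isomorphism.
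\end{lmm}

\begin{proof}
By Lemma \ref{Tietze}, every function on $L$ vanishing on $K \cap L$ is the restriction of an element of $I_K$. Thus $I_K \rC(L)$ is the ideal of $K \cap L$ in $\rC(L)$, and the first claim follows from (\ref{quotient}). By Lemma \ref{flat}, (D1), and induction on $p$, each map $P_{i_1} \ot \cdots \ot P_{i_p} \to \rC(K_{i_1}) \ot \cdots \ot \rC(K_{i_p})$ is a quasi-isomorphism. The second claim follows from (D2).
\end{proof}

An element of $T^p$ is therefore an alternating family $z = (z_{\sigma})$ of functions $z_{\sigma} \in \rC(K_{\sigma})$ indexed by $p$-tuples, with $z_{\sigma} = 0$ if an index is repeated. We put $\n{z} = \max_{\sigma} \n{z_{\sigma}}$. The differential is
\[
(dz)_{i_0 \ldots i_p} = \sum_{k=0}^{p} (-1)^k z_{i_0 \ldots \widehat{i_k} \ldots i_p} \big|_{K_{i_0 \ldots i_p}}.
\]
We say that $z$ {\it vanishes on} $F \subset X$ if every $z_{\sigma}$ vanishes on $K_{\sigma} \cap F$.

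\begin{lmm}
\label{acyclicity}
The complex $T$ is strictly exact if and only if $K_1 \cup \cdots \cup K_n = X$.
\end{lmm}

\begin{proof}
Put $F_i = K_1 \cup \cdots \cup K_i$ and $F_0 = \emptyset$. The kernel of $T^0 \to T^1$ is $I_{F_n}$, which is zero if and only if $F_n = X$. It remains to treat the degrees $p \geq 1$ when $F_n = X$.

Let $z \in T^p$ be a cocycle vanishing on $F_{i-1}$. For each increasing $(p-1)$-tuple $\tau$, Lemma \ref{Tietze} extends $z_{i \tau}$ from $K_i \cap K_{\tau}$ to a function $y_{\tau}$ on $K_{\tau}$ which vanishes on $K_{\tau} \cap F_{i-1}$ and has norm at most $2 \n{z}$. This defines $y \in T^{p-1}$. The cocycle $z - dy$ still vanishes on $F_{i-1}$. It also vanishes on $K_i$, because on $K_i \cap K_{\sigma}$ we have
\[
z_{\sigma} - (dy)_{\sigma} = (dz)_{i \sigma} = 0.
\]
Thus $z - dy$ vanishes on $F_i$, and $\n{z - dy} \leq (2p+1) \n{z}$.

Start with an arbitrary cocycle $z$, and perform this step for $i = 1,\ldots,n$. The last cocycle vanishes on $X$, so it is zero. Hence $z$ is the coboundary of the sum of the $n$ cochains constructed on the way, and this sum has norm at most $2n(2p+1)^n \n{z}$.
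\end{proof}

\begin{proof}[Proof of Theorem \ref{cover}]
By Theorem \ref{epi}, the requirements which the three conditions place on the individual maps coincide, and allow us to regard each $Y_s$ as a closed subset of $X$. By Lemma \ref{intersection} and Lemma \ref{acyclicity}, their requirements on a finite subfamily also coincide.
\end{proof}

\subsection{Acyclicity for general spaces and homomorphisms}

In this subsection, $R$ is $\R$, $\C$, or any complete non-Archimedean field, possibly trivially valued. Let $Y$ be a compact Hausdorff space. For $R = \R$ or $\C$, put $\zeta Y = Y$. Otherwise, let $\zeta Y$ be the quotient space of connected components of $Y$. It is compact, Hausdorff, and totally disconnected (cf.\ \cite{Eng89} Theorem 6.2.24). Every continuous map from $Y$ to a totally disconnected space, such as a non-Archimedean field, factors uniquely through it, so it is the Banaschewski compactification of $Y$. In all cases $\zeta Y$ is admissible, and $\rC(\zeta Y) = \rC(Y)$ isometrically. We can now state the main theorem.

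\begin{thm}
\label{main}
Let $X$ and $Y_s$ $(s \in S)$ be arbitrary compact Hausdorff spaces, and let $\phi_s \colon \rC(X) \to \rC(Y_s)$ be morphisms of Banach $R$-algebras. Each $\phi_s$ is induced by a unique continuous map $\Phi_s \colon \zeta Y_s \to \zeta X$, and the following hold:
\begin{itemize}
\item[(i)] The morphism $\phi_s$ is a homotopy epimorphism if and only if it is an epimorphism, if and only if it identifies $\rC(Y_s)$ isometrically with a quotient of $\rC(X)$, if and only if $\Phi_s$ is a closed immersion.
\item[(ii)] The family $(\phi_s)_{s \in S}$ is a derived cover if and only if it is a non-derived cover, if and only if all $\Phi_s$ are closed immersions and finitely many of their images cover $\zeta X$.
\end{itemize}
\end{thm}

When the $\phi_s$ come from maps $Y_s \to X$, the last condition is the definition of a topological cover in \cite{BM21a} \S 4.1, since $Y_s \to \zeta Y_s$ is surjective. As $\zeta \zeta = \zeta$, it is the same condition for the three families $Y_s \to X$, $Y_s \to \zeta X$, and $\zeta Y_s \to \zeta X$. So (ii) contains all the equivalences of \cite{BM21a} Theorem 4.6.

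\begin{proof}
We may assume $X = \zeta X$ and $Y_s = \zeta Y_s$. In view of Theorem \ref{epi} and Theorem \ref{cover}, only the existence and uniqueness of $\Phi_s$ remain, and we recall the standard argument.

Let $\chi \colon \rC(X) \to R$ be an $R$-algebra homomorphism. Suppose that the elements of $\ker(\chi)$ have no common zero. By compactness, neither do finitely many of them, say $f_1,\ldots,f_r$. For $R = \R$ or $\C$, put $f = \sum_j \overline{f_j} f_j$. Otherwise, partition $X$ into clopen sets $U_j$ such that $f_j$ has no zero on $U_j$, and put $f = \sum_j 1_{U_j} f_j$. Then $f \in \ker(\chi)$ has no zero and so is invertible, a contradiction. Let $x$ be a common zero. Since $g - \chi(g) \in \ker(\chi)$, we have $\chi(g) = g(x)$ for all $g$. The point $x$ is unique because $\rC(X)$ separates points.

Applying this to $\chi(g) = \phi_s(g)(y)$ for each $y \in Y_s$ gives a unique map $\Phi_s$ with $\phi_s(g) = g \circ \Phi_s$. The sets $\{g \neq 0\}$ form a basis of $X$ by Lemma \ref{Tietze}, and their preimages $\{\phi_s(g) \neq 0\}$ are open. Hence $\Phi_s$ is continuous.
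\end{proof}

\section{Application to descent}
\label{Descent}

We return to a general $R$ and an admissible $X$. Let $K_1,\ldots,K_n \subset X$ be closed, and put $B = \prod_i \rC(K_i)$. A {\it descent datum} consists of modules $M_i \in \Mod(\rC(K_i))$ and isomorphisms $\theta_{ij} \colon (M_j)_{K_{ij}} \to (M_i)_{K_{ij}}$ satisfying $\theta_{ij} \theta_{jk} = \theta_{ik}$ over $K_{ijk}$. The next result recovers Theorem B (cf.\ \cite{BM21a} Corollary 4.4) and the descent theorem (cf.\ \cite{BM21a} Theorem 5.1), apart from the two conditions refuted in Remark \ref{counterexample}.

\begin{thm}
\label{descent}
The following are equivalent:
\begin{itemize}
\item[(i)] The sets $K_1,\ldots,K_n$ cover $X$.
\item[(ii)] For every $M \in \Der(A)$, we have $M \otL T^{\bL} \cong 0$.
\item[(iii)] For every $M \in \Mod(A)$, the complex $M \ot T$ is strictly exact.
\item[(iv)] The functor $(\cdot) \otL B \colon \Der(A) \to \Der(B)$ is conservative.
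\item[(v)] The functor $(\cdot) \ot B \colon \Mod(A) \to \Mod(B)$ is conservative.
\item[(vi)] The functor $(\cdot) \ot B \colon \Mod(A) \to \Mod(B)$ is faithful.
\item[(vii)] The functor $M \mapsto (M_{K_i})_i$ from $\Mod(A)$ to descent data is an equivalence.
\end{itemize}
\end{thm}

\begin{proof}
If a point $x$ lies in no $K_i$, then $M = \rC(\{x\})$ is non-zero, while $M \otL \rC(K_{\sigma}) \cong M_{K_{\sigma}} = 0$ for every non-empty $\sigma$. So (ii)--(vii) all fail. From now on, assume (i).

We have $T^{\bL} \cong T \cong 0$ in $\Der(A)$, which gives (ii). The terms of $T$ are flat. By (D1) and (D2), the total complex of $M \ot T$ therefore represents $M \otL T \cong 0$ for every bounded above complex $M$. This gives (iii), and the resulting injectivity of $M \to M \ot B$ for modules gives (vi). If $M \otL B \cong 0$, then by flatness $M_{K_{\sigma}}$ is strictly exact for every non-empty $\sigma$. By (D2), $M$ is then isomorphic to the total complex of $M \ot T$, and so to $0$. Applied to cones, this gives (iv), and hence (v).

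It remains to prove (vii). By (iii), each module $N$ is the kernel of $\prod_i N_{K_i} \to \prod_{i<j} N_{K_{ij}}$. Since morphisms $M_K \to N_K$ are the same as morphisms $M \to N_K$, the functor is fully faithful.

We prove essential surjectivity by induction on $n$, the case $n \leq 1$ being trivial. Put $L = K_1 \cup \cdots \cup K_{n-1}$ and $K = K_n$. Given a descent datum, glue $M_1,\ldots,M_{n-1}$ to an $N \in \Mod(\rC(L))$. By the cocycle condition and full faithfulness for the cover $(K_i \cap K)_{i<n}$ of $L \cap K$, the $\theta_{in}$ identify $(M_n)_{L \cap K}$ with $E = N_{L \cap K}$. The difference of the two quotient maps to $E$ is a strict epimorphism, and its kernel $M$ fits into a strictly exact sequence
\[
0 \to M \to N \oplus M_n \to E \to 0.
\]
By Lemma \ref{flat} and Lemma \ref{intersection}, applying $(\cdot)_L$ gives a strictly exact sequence $0 \to M_L \to N \oplus E \to E \to 0$, in which $E$ is mapped to $E$ by $-\mathrm{id}$. Thus the projection $M_L \to N$ is an isomorphism. Likewise $M_K \to M_n$ is an isomorphism. By the definition of $M$, they induce the same map to $E$, so they are compatible with the $\theta_{in}$.
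\end{proof}

\begin{rmk}
\label{counterexample}
The list in \cite{BM21a} Theorem 5.1 also contains the faithfulness of $(\cdot) \otL B$, and effective descent for the associated monad on the triangulated category $\Der(A)$ in the sense of \cite{Bal12}. Neither follows from (i). Take $R = \R$, $X = [-1,1]$, $K_1 = [-1,0]$, and $K_2 = [0,1]$. The strictly exact sequence
\[
0 \to A \to B \to \rC(\{0\}) \to 0
\]
has a connecting morphism $\partial \colon \rC(\{0\}) \to A[1]$. If $\partial = 0$, there is an $A$-linear retraction $r \colon B \to A$. The functions $r(1,0)$ and $r(0,1)$ are annihilated by $I_{K_1}$ and $I_{K_2}$ respectively, so both vanish at $0$ by continuity. But their sum is $1$. Hence $\partial \neq 0$.

After tensoring with $B$, the sequence is split by the multiplication $B \ot B \to B$, so $\partial \otL B = 0$. Thus neither $(\cdot) \otL B$ nor the comparison functor to the descent category is faithful. The example concerns descent data in the triangulated category, and does not affect Theorem \ref{main}.
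\end{rmk}

\end{document}
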